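\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\U}{\mathfrak U}
\newcommand{\T}{\mathsf T}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bk}{\boldsymbol k}
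\newcommand{\bn}{\boldsymbol n}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\Kerg}{\mathcal K_{\rm erg}}
\newcommand{\Kwm}{\mathcal K_{\rm wm}}
\newcommand{\Kmix}{\mathcal K_{\rm mix}}

\title{Ergodicity along all but countably many rays\\ in quantum lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space-time rays along which a quantum lattice model can fail to be ergodic. Ampelogiannis and Doyon proved that ray averages converge to ensemble averages in every rational direction, for almost every speed. We show that, in any invariant state that clusters in space, this holds for all velocities in $\R^D$ outside one countable set. The set does not depend on the observables, and the convergence is uniform over all bounded weights in the average, hence over all frequencies. In KMS states the convergence holds in the strong operator topology. Outside a set of velocities of Hausdorff dimension at most one, correlations decay with no averaging at all. Is every non-zero velocity ergodic? We show that the answer is no, and that countability is optimal. There is a single translation invariant spin chain of finite range with the following property: every countable subset of $[-1,1]$ containing $0$ is exactly the set of non-ergodic velocities of one of its invariant factor states.
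\end{abstract}

\section{Introduction}

This paper is about the decay of correlations along space-time rays $\bx=\bv t$ in quantum spin systems on $\Z^D$. We work in the $C^*$-algebraic framework of \cite{BR1,BR2}. The starting point is the almost everywhere ergodicity theorem of Ampelogiannis and Doyon \cite[Theorem 3.2]{AD}, which extends a one-dimensional result of Doyon \cite{Doyon}. For exponentially decaying interactions, and states that are ergodic outside the light-cone, it says that the average of an observable along a ray tends to its expectation, for every \emph{rational} direction and almost every speed. The theorem has the same form in \cite{AD2} and in the recent thesis \cite{Thesis}, and we know of no stronger version. For $D\ge2$ the velocities that it covers form a null subset of $\R^D$. Two questions are raised in \cite{AD}: what happens in irrational directions, and which sets of exceptional speeds can occur. The only exception exhibited there is $\bv=\boldsymbol0$, caused by a conserved local observable.

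Our first result is that in an invariant state that clusters in space, \textbf{all velocities in $\R^D$ are ergodic except for countably many}. This follows from a Bessel inequality in which the sum runs over velocities. Outside the countable set, the absolute value of each connected correlation has vanishing time average, so one exceptional set serves all frequencies and wavenumbers. In states satisfying the Kubo-Martin-Schwinger (KMS) condition, ray averages converge as operators. For $D\ge2$ we also remove the time average: correlations tend to zero along almost every ray.

The natural guess is that for short range interactions no non-zero velocity is exceptional. Such a velocity requires an excitation that travels for ever without spreading, whereas the dispersion relation of a free particle with short range hopping is analytic and periodic, and so has no linear piece of non-zero slope. Our second result, which takes up most of the paper, disproves this guess. \textbf{Every bounded countable set of non-zero velocities occurs, in a factor state of a finite range spin chain.} In one dimension this determines the possible sets of non-zero exceptional velocities completely. The states we construct are not thermal; Remark \ref{rem:open} says what is left open.

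There are close relatives of these questions in classical ergodic theory. Pugh and Shub \cite{PS} showed that the non-ergodic elements of an ergodic $\R^d$-action lie in countably many hyperplanes. Robinson, Rosenblatt and \c{S}ahin \cite{RRS} described the exceptional directions of $\Z^d$- and $\R^d$-actions and realised all admissible sets by Gaussian actions, and ergodic averages in irrational directions are studied in \cite{LLY}. The Gaussian examples are subject to no locality constraint, and locality is the difficulty here. In discrete time, rigidly moving observables are familiar as the gliders of quantum cellular automata \cite{GUWZ}, but an automaton need not be generated by a short range Hamiltonian \cite{ZFFM}.

Our construction uses several known devices. A static environment is stored in conserved auxiliary spins, as in \cite{PVC}. The environment describes a cascade of ring resonators, the all-pass filters used to control dispersion in optics \cite{LM}. The resonators are tuned with the Solovay--Kitaev theorem \cite{DN}, and are arranged by cutting and stacking with random spacers, an idea that goes back to Ornstein \cite{Orn}. What has to be shown is that a finite alphabet can cancel dispersion exactly, over infinite distances, while the environment stays random enough to give a factor state.

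Section \ref{sec:setup} fixes the notation and Section \ref{sec:overview} states the theorems. The general results are proved in Section \ref{sec:general}. We define the spin chain in Section \ref{sec:chain}, construct its environment in Section \ref{sec:environment}, and determine its exceptional velocities in Section \ref{sec:realisation}. Appendix \ref{app:walls} shows that operator convergence can fail without the KMS condition.

\section{The set-up}\label{sec:setup}

Each site of $\Z^D$ carries the matrix algebra $M_N(\C)$. We write $\U_{\rm loc}$ for the local observables, $\U$ for their norm completion, and $\iota_{\bx}$ for the space translations. Lengths are measured in the $l_1$ norm, and $\floor{\cdot}$ acts on each component. ``Countable'' includes finite.

\begin{defn}[Dynamical system, clustering]
A dynamical system $(\U,\iota,\tau)$ is specified by a strongly continuous one-parameter group $\tau$ of $^*$-automorphisms of $\U$ commuting with $\iota$. A state $\omega$ is \emph{invariant} if it is preserved by $\iota$ and $\tau$. Its connected correlations are
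\[
C_{AB}(\bx,t)=\omega\big(\iota_{\bx}\tau_t(A)B\big)-\omega(A)\omega(B).
\]
An invariant state is \emph{clustering} if $C_{AB}(\bx,0)\to0$ as $|\bx|\to\infty$, for all $A,B\in\U$.
\end{defn}

The systems in \cite{AD} are those generated by a translation invariant interaction $\Phi$ with
\begin{equation}\label{eq:interaction}
\sum_{X\ni\boldsymbol0}\norm{\Phi(X)}\,|X|\,N^{2|X|}e^{\lambda\diam X}<\infty\quad\text{for some }\lambda>0 .
\end{equation}
Finite range interactions satisfy this. Our general theorems do not need it.

Let $(H_\omega,\pi,\Omega)$ be the Gelfand-Naimark-Segal representation of an invariant state. The space $H_\omega$ is separable, and $U(\bx,t)\pi(A)\Omega=\pi(\iota_{\bx}\tau_tA)\Omega$ defines a strongly continuous unitary representation of $\Z^D\times\R$. The vectors $\widehat A=\pi(A)\Omega-\omega(A)\Omega$ are dense in $H_0=\Omega^\perp$, they satisfy $\norm{\widehat A}\le\norm A$, and
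\begin{equation}\label{eq:gns}
C_{AB}(\bx,t)=\big\langle U(\bx,t)\widehat{A^*},\widehat B\big\rangle .
\end{equation}
Thus clustering means that $U(\bx,0)\to0$ weakly on $H_0$. We use two standard facts.
\begin{itemize}
\item[(F1)] A state is a factor state if and only if, for each local $A$ and $\epsilon>0$, there is a finite set $\Lambda$ such that $|\omega(AB)-\omega(A)\omega(B)|\le\epsilon\norm B$ for all local $B$ supported outside $\Lambda$ \cite[Theorem 2.6.10]{BR1}. In particular, invariant factor states are clustering.
\item[(F2)] If $\omega$ is a KMS state at finite inverse temperature for some strongly continuous one-parameter group of automorphisms, then $\Omega$ is separating for $\pi(\U)''$, or equivalently cyclic for $\pi(\U)'$ \cite[Corollary 5.3.9]{BR2}.
\end{itemize}

\begin{defn}[Exceptional velocities]
A velocity $\bv\in\R^D$ is \emph{ergodic}, \emph{weakly mixing} or \emph{mixing} if, respectively,
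\[
\frac1T\int_0^TC_{AB}(\floor{\bv t},t)\,dt,\qquad
\frac1T\int_0^T|C_{AB}(\floor{\bv t},t)|^2\,dt,\qquad
C_{AB}(\floor{\bv T},T)
\]
tends to $0$ as $T\to\infty$ for all $A,B\in\U$. The sets on which these properties fail are denoted $\Kerg\subset\Kwm\subset\Kmix$.
\end{defn}

A \emph{weight} is a measurable function $g:[0,\infty)\to\C$ with $|g|\le1$. For a given $\bv$, the weighted ray average of $A$ is the Bochner integral
\[
A^{g,T}=\frac1T\int_0^Tg(t)\,\iota_{\floor{\bv t}}\tau_t(A)\,dt,\qquad\text{so that}\qquad \omega(A^{g,T})=\frac{\omega(A)}T\int_0^Tg(t)\,dt .
\]
The averages considered in \cite{AD} have $g=1$ or $g(t)=e^{i(\bk\cdot\bv-f)t}$.

\section{Overview of the main results}\label{sec:overview}

\subsection{Ergodic theorems for rays of arbitrary direction}

\subsubsection{Results not requiring the KMS condition}

\begin{theorem}[Countably many exceptional velocities]\label{th:main}
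Let $\omega$ be a clustering invariant state of a dynamical system. For all $A,B\in\U$ the limits below exist, and
\begin{equation}\label{eq:bessel}
\sum_{\bv\in\R^D}\ \lim_{T\to\infty}\frac1T\int_0^T|C_{AB}(\floor{\bv t},t)|^2\,dt\ \le\ \norm{\widehat{A^*}}^2\,\norm{\widehat B}^2 .
\end{equation}
The set $\Kwm$, and hence $\Kerg$, is countable. For $\bv\notin\Kwm$ and $A_1,\dots,A_n\in\U$,
\begin{equation}\label{eq:moments}
\omega\big(A_1^{g_1,T_1}\cdots A_n^{g_n,T_n}\big)-\prod_{j=1}^n\omega\big(A_j^{g_j,T_j}\big)\longrightarrow0\qquad\text{as }\min_jT_j\to\infty,
\end{equation}
uniformly in the weights $g_1,\dots,g_n$.
\end{theorem}

Although \cite{AD} state their theorem for almost every speed, their proof gives countably many exceptions for each rational direction and each fixed frequency. The new points in Theorem \ref{th:main} are the irrational directions, the bound \eqref{eq:bessel}, and the uniformity in the weight. In more than one dimension the average can be dropped as well.

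\begin{theorem}[Almost everywhere mixing]\label{th:mixing}
For a clustering invariant state, $\Kmix$ has Hausdorff dimension at most $1$. In particular, if $D\ge2$, then for almost every $\bv\in\R^D$,
\[
\lim_{t\to\infty}\omega\big(\iota_{\floor{\bv t}}\tau_t(A)B\big)=\omega(A)\omega(B)\qquad\text{for all }A,B\in\U.
\]
\end{theorem}

The hypothesis of \cite{AD} is called space-like ergodicity, and all the states for which it is verified there are clustering. Irrational directions can also be reached from that hypothesis itself. We need only its infinite speed case, which by the mean ergodic theorem reads:
\begin{equation}\label{eq:spaceerg}
\text{for each }\bn\in\Z^D\setminus\{\boldsymbol0\},\ U(\bn,0)\text{ fixes no non-zero vector of }H_0 .
\end{equation}

\begin{theorem}[Space-like ergodic states]\label{th:affine}
If an invariant state satisfies \eqref{eq:spaceerg}, then $\Kerg$ is contained in a countable union of affine subspaces of $\R^D$, none of which contains a line of rational direction. Hence $\Kerg$ is Lebesgue null and meets every line of rational direction in a countable set. For $\bv\notin\Kerg$, \eqref{eq:moments} holds with all weights equal to $1$.
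\end{theorem}

Restricting to lines through the origin recovers \cite[Theorem 3.2]{AD}.

\subsubsection{Results for KMS states}

By (F2) the next theorem applies to every invariant KMS state. The group for which the state is KMS need not be related to $\tau$.

\begin{theorem}[Operator convergence]\label{th:kms}
Let $\omega$ be an invariant state for which $\Omega$ is separating for $\pi(\U)''$, and let $A\in\U$, $\Psi\in H_\omega$. If $\bv\notin\Kwm$, then
\begin{equation}\label{eq:sot}
\lim_{T\to\infty}\ \norm[\big]{\pi(A^{g,T})\Psi-\omega(A^{g,T})\Psi}=0
\end{equation}
uniformly in the weight $g$. If $\bv\notin\Kerg$, then \eqref{eq:sot} holds for $g=1$. If $\bv\notin\Kmix$, then $\pi(\iota_{\floor{\bv t}}\tau_tA)\to\omega(A)1$ in the weak operator topology.
\end{theorem}

So in a clustering KMS state, ray averages converge strongly to ensemble averages for all but countably many velocities. If $D\ge2$, every normal state returns to equilibrium along almost every ray. Clustering alone is not enough for these conclusions.

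\begin{prop}\label{prop:walls}
There is a finite range spin chain with an invariant pure product state in which \eqref{eq:sot}, with $g=1$, fails for every $v\in(-2,2)$.
\end{prop}

\subsection{Which exceptional sets occur}

\begin{theorem}[Realisation]\label{th:realisation}
There is a translation invariant finite range interaction on a spin chain with the following property. For every countable $S\subset[-1,1]\setminus\{0\}$ it has an invariant factor state $\omega$ with
\[
\Kerg=\Kwm=\Kmix=S\cup\{0\}.
\]
Moreover, for each $v\in S$ there are local $A,B$ with $\omega(A)=\omega(B)=0$, and $c>0$, such that
\begin{equation}\label{eq:nodecay}
\omega\big(\iota_{\floor{vt}}\tau_t(A)B\big)\ge c\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

Invariant factor states are space-like ergodic \cite[Theorem 4.3]{AD}, so these examples satisfy all the hypotheses of \cite[Theorem 3.2]{AD}. Ergodicity can fail, for instance, at precisely the rational velocities in $[-1,1]$.

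\begin{corollary}[Characterisation]\label{cor:char}
\leavevmode
\begin{itemize}
\item[(a)] A set $S\subset\R\setminus\{0\}$ equals $\Kerg\setminus\{0\}$ for some invariant factor state of some chain satisfying \eqref{eq:interaction} if and only if it is bounded and countable. The interaction can always be taken of finite range.
\item[(b)] For any $D$, any $\bn\in\Z^D\setminus\{\boldsymbol0\}$ and any bounded countable $S\subset\R$ containing $0$, some invariant factor state of a finite range model on $\Z^D$ has $\Kerg=\Kmix=\{v\bn:v\in S\}$.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:open}
We do not decide whether a non-zero exceptional velocity can occur in a clustering KMS state under \eqref{eq:interaction}. For $D\ge2$ we do not know whether an exceptional velocity of a short range model can have irrational direction, or whether the dimension bound in Theorem \ref{th:mixing} is attained.
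\end{remark}

\section{Proofs of the Ergodicity, Mixing and Operator Convergence Theorems}\label{sec:general}

Write $U_{\bv}(t)=U(\floor{\bv t},t)$. By the spectral theorem, $U(\bx,t)=\int e^{i(\bk\cdot\bx+Et)}\,dP(\bk,E)$ on $H_0$, for a projection valued measure $P$ on $[0,2\pi)^D\times\R$. We begin with three lemmata.

\begin{lem}\label{lem:mean}
For all $\bv,\bk\in\R^D$ and $E\in\R$, the limit
\[
m_{\bv}(\bk,E)=\lim_{T\to\infty}\frac1T\int_0^Te^{i(\bk\cdot\floor{\bv t}+Et)}\,dt
\]
exists. It vanishes unless $E+(\bk+2\pi\bmm)\cdot\bv=0$ for some $\bmm\in\Z^D$.
\end{lem}

\begin{proof}
The integrand is $e^{i(E+\bk\cdot\bv)t}\prod_{j:v_j\ne0}f_j(v_jt)$, where $f_j(y)=e^{-ik_j(y-\floor y)}$ has period $1$. The Fej\'er means of $f_j$ are bounded by $1$ and converge to $f_j$ in $L^1[0,1]$. Replacing each $f_j$ by such a mean changes the average, as $T\to\infty$, by at most the sum of the $L^1$ errors. After the replacement the integrand is a finite sum of exponentials with frequencies $E+(\bk+2\pi\bmm)\cdot\bv$, and for such a sum both assertions are clear.
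\end{proof}

\begin{lem}\label{lem:weights}
Let $\psi\in H_0$. If $\bv\notin\Kwm$, then $\frac1T\int_0^Tg(t)U_{\bv}(t)\psi\,dt\to0$ in norm, uniformly in the weight $g$. If $\bv\notin\Kerg$, this holds for $g=1$.
\end{lem}

\begin{proof}
For $s\le t$ we have $\floor{\bv t}-\floor{\bv s}-\floor{\bv(t-s)}\in\{0,1\}^D$. Expanding the square therefore gives
\[
\norm[\Big]{\frac1T\int_0^Tg(t)U_{\bv}(t)\psi\,dt}^2\le\sum_{\by\in\{0,1\}^D}\frac2T\int_0^T\big|\langle U_{\bv}(u)\psi,U(-\by,0)\psi\rangle\big|\,du .
\]
If $\bv\notin\Kwm$, the right side tends to $0$, by \eqref{eq:gns}, density and the Cauchy--Schwarz inequality. For $g=1$, Lemma \ref{lem:mean} and dominated convergence show that the averages converge in norm to $\int m_{\bv}\,dP\,\psi$. If $\bv\notin\Kerg$, their weak limit is $0$.
\end{proof}

The next lemma is an almost orthogonality estimate of the kind used by Blum and Hanson \cite{BH}. What matters is that it is uniform in time.

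\begin{lem}\label{lem:few}
Let $\omega$ be clustering, $\norm A,\norm B\le1$ and $\epsilon>0$. There is $M$ such that, for every $t$, at most $M$ sites $\bx$ satisfy $|C_{AB}(\bx,t)|>\epsilon$.
\end{lem}

\begin{proof}
Put $\psi=\widehat{A^*}$, and choose $R$ with $|\langle U(\bx,0)\psi,\psi\rangle|\le\epsilon^2/2$ for $|\bx|>R$. Suppose that $\bx_1,\dots,\bx_m$ are such sites, at mutual distances greater than $R$. For suitable phases $z_j$,
\[
m^2\epsilon^2\le\norm[\Big]{\sum_jz_jU(\bx_j,t)\psi}^2=\norm[\Big]{\sum_jz_jU(\bx_j,0)\psi}^2\le m+\frac{m^2\epsilon^2}2 .
\]
So $m\le2/\epsilon^2$, and the sites in question are covered by at most $2/\epsilon^2$ balls of radius $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $C_{AB}$ is the Fourier transform of a finite complex measure, and hence so is $|C_{AB}|^2$. The limits in \eqref{eq:bessel} exist by Lemma \ref{lem:mean} and dominated convergence.

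Take distinct $\bv_1,\dots,\bv_m$ and put $\psi=\widehat{A^*}$. The Gram matrix $G(t)$ of the vectors $U_{\bv_j}(t)\psi$ has entries $\langle\psi,U(\floor{\bv_jt}-\floor{\bv_it},0)\psi\rangle$. By clustering it tends to $\norm\psi^2$ times the identity. Hence
\[
\sum_{j=1}^m|C_{AB}(\floor{\bv_jt},t)|^2\le\norm{G(t)}\,\norm{\widehat B}^2\longrightarrow\norm\psi^2\norm{\widehat B}^2 ,
\]
and averaging over $t$ proves \eqref{eq:bessel}. For each pair $A,B$ only countably many terms in \eqref{eq:bessel} are non-zero. Since $|C_{AB}|\le\norm A\norm B$, weak mixing can be tested on a countable dense set of pairs. So $\Kwm$ is countable.

Finally, put $X_j=\pi(A_j^{g_j,T_j})$ and $\lambda_j=\omega(A_j^{g_j,T_j})$. Both are bounded by $\norm{A_j}$. Lemma \ref{lem:weights} with $\psi=\widehat{A_j}$ gives $\norm{(X_j-\lambda_j)\Omega}\to0$, uniformly in $g_j$. Now \eqref{eq:moments} follows from
\begin{equation}\label{eq:telescope}
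X_1\cdots X_n\Omega-\lambda_1\cdots\lambda_n\Omega=\sum_{j=1}^n\lambda_{j+1}\cdots\lambda_n\,X_1\cdots X_{j-1}(X_j-\lambda_j)\Omega .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mixing}]
Fix $A,B$ in the unit ball and $\epsilon,V>0$. Let $Y$ be the set of $\bv$ with $|\bv|\le V$ such that $|C_{AB}(\floor{\bv t},t)|>2\epsilon$ for arbitrarily large $t$. The set $\Kmix$ is a countable union of such sets, so it suffices to bound the dimension of $Y$.

Choose $\delta>0$ with $\norm{\tau_sA-A}\le\epsilon$ for $|s|\le\delta$. Suppose that $|C_{AB}(\floor{\bv t},t)|>2\epsilon$ with $t\in[n\delta,(n+1)\delta)$, $n\ge1$. Then $\bx=\floor{\bv t}$ is one of the at most $M$ sites of Lemma \ref{lem:few} at time $n\delta$, and $|\bv-\bx/(n\delta)|\le(D+V\delta)/(n\delta)$. Thus, for every $n_1$, we can cover $Y$ using $M$ balls of radius $O(1/n)$ for each $n\ge n_1$. For $d>1$ the series $\sum n^{-d}$ converges, so $Y$ has $d$-dimensional Hausdorff measure zero.
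\end{proof}

\begin{proof}[Proof of Theorem \ref{th:affine}]
We adapt the spectral argument of \cite{PS,RRS}. Let $\nu$ be a finite measure with the same null sets as $P$. Let $\tilde\nu$ be the finite measure on $\R^{D+1}$ obtained by summing the translates of $\nu$ by $(2\pi\bmm,0)$, $\bmm\in\Z^D$, with coefficients $2^{-|\bmm|}$. By Lemma \ref{lem:mean}, if $\bv\in\Kerg$ then the hyperplane $(\bv,1)^\perp$ has positive $\tilde\nu$-measure.

Call a linear subspace \emph{minimal} if it has positive measure and all its proper subspaces are null. Distinct minimal subspaces meet in null sets, so there are countably many. Every subspace of positive measure contains a minimal one. Therefore $\Kerg$ is covered by the affine subspaces $\{\bv:(\bv,1)\perp F\}$ with $F$ minimal.

If one of these contained a line of direction $\bn\in\Z^D\setminus\{\boldsymbol0\}$, then $\bk\cdot\bn=0$ on $F$. The set $\{\bk\cdot\bn\in2\pi\Z\}$ would then have positive $\nu$-measure, contradicting \eqref{eq:spaceerg}. So each subspace is proper, and meets a line of rational direction in at most one point. The last assertion follows from Lemma \ref{lem:weights} and \eqref{eq:telescope}.
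\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kms}]
All the operators involved are bounded by $\norm A$. So it suffices to treat the dense set of vectors $\Psi=Y\Omega$ with $Y\in\pi(\U)'$. For these,
\[
\big(\pi(\iota_{\floor{\bv t}}\tau_tA)-\omega(A)\big)\Psi=Y\,U_{\bv}(t)\widehat A .
\]
The first two assertions now follow from Lemma \ref{lem:weights}. The third holds because $U_{\bv}(t)\to0$ weakly on $H_0$ when $\bv$ is mixing.
\end{proof}

\section{A Spin Chain of Ring Resonators}\label{sec:chain}

From now on $D=1$. Nothing in this section depends on the set $S$.

\subsection{The interaction}

Put $r=1/200$, and call the numbers $0,\pm r,\pm ir,\pm\sqrt2\,r,\pm i\sqrt2\,r$ \emph{standard}. Fix a finite set $\mathcal G\subset SU(2)$ that contains the identity, is closed under inverses and generates a dense subgroup. We require also that each standard number is the $(1,1)$ entry of an element of $\mathcal G$. The alphabet is $\Sigma=\mathcal G\times\{0,1\}$. An \emph{environment} is a sequence $s\in\Sigma^\Z$ of letters $s_x=(V_x,c_x)$. We say that the bond $(x,x+1)$ is \emph{cut} if $c_x=1$.

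Let $\mathfrak h=\ell^2(\Z)\otimes\C^3$, with basis $e_{x,i}$. Define the unitary $W_s=\Pi_s\Gamma_s$ as follows. The operator $\Gamma_s$ acts by the matrix $V_x$ on the span of $e_{x,1},e_{x,2}$, and fixes $e_{x,3}$. The operator $\Pi_s$ permutes the basis: $e_{x,1}\mapsto e_{x+1,1}$, and
\[
\begin{array}{lll}
e_{x,2}\mapsto e_{x+1,2},&e_{x+1,3}\mapsto e_{x,3}&\text{if }c_x=0,\\[2pt]
e_{x,2}\mapsto e_{x,3},&e_{x+1,3}\mapsto e_{x+1,2}&\text{if }c_x=1.
\end{array}
\]
So lane $1$ runs to the right, while lanes $2$ and $3$ form a ring between consecutive cuts. The one-particle Hamiltonian is
\[
h_s=W_s^2+W_s^{-2}.
\]
Its matrix elements between sites $x$ and $y$ vanish for $|x-y|>2$, and depend only on the letters within distance $2$ of these sites.

The Hilbert space of one site of the spin chain is $\C^\Sigma\otimes(\C^2)^{\otimes6}$. The first factor holds the letter, and we regard functions of the letters as diagonal operators. By the Jordan--Wigner transformation, the qubits describe fermion modes $\mathsf a_{x,i},\mathsf b_{x,i}$ with $i=1,2,3$. With $\alpha,\alpha'$ running over the pairs $(x,i)$, set
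\begin{equation}\label{eq:H}
H=\sum_{\alpha,\alpha'}\Big(h_s(\alpha,\alpha')\,\mathsf a_\alpha^*\mathsf a_{\alpha'}-\overline{h_s(\alpha,\alpha')}\,\mathsf b_\alpha^*\mathsf b_{\alpha'}\Big).
\end{equation}
Each term is even in the fermions, so \eqref{eq:H} is a translation invariant spin interaction of finite range. It conserves all the letters.

Let $\Omega_s$ be the product vector with letters $s$ and no fermions. The representation it generates is a direct sum of Fock spaces over $\mathfrak h\oplus\mathfrak h$, one for each environment $s'$ that differs from $s$ at finitely many sites. On the summand $s'$, the dynamics is implemented by the second quantisation of $h_{s'}\oplus(-\overline{h_{s'}})$. Indeed, at fixed particle number the finite volume Hamiltonians are uniformly bounded and converge strongly to this operator. We again denote the generator by $H$, and note that $H\Omega_s=0$.

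Consequently, if $s$ is a stationary random environment, then
\begin{equation}\label{eq:state}
\omega(A)=\E\,\langle\Omega_s,A\Omega_s\rangle
\end{equation}
is an invariant state, and
\begin{equation}\label{eq:corr}
\omega\big(\iota_x\tau_t(A)B\big)=\E\,\big\langle\iota_x(A)^*\Omega_s,\,e^{-itH}B\Omega_s\big\rangle .
\end{equation}

\subsection{Resonators and their phases}

A \emph{resonator} of length $\ell\ge1$ is a string of letters $s_0,\dots,s_{\ell-1}$ in which the last letter, and no other, has $c_x=1$. Its \emph{amplitude} is the entry $a=V_{11}$ of $V=V_{\ell-1}\cdots V_0$, and we always require $|a|\le2r$. Its \emph{phase} is the $2\pi$-periodic function
\begin{equation}\label{eq:phase}
\phi_{\ell,a}(q)=-\im\log(1-ae^{i\ell q})=\im\sum_{m\ge1}\frac{a^m}m\,e^{im\ell q}.
\end{equation}
A \emph{word} $w$ is a finite concatenation of resonators. Its length $|w|$ and phase $\phi_w$ are the sums of the lengths and phases of its resonators.

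\begin{lem}\label{lem:transfer}
Let $s$ be a two-sided infinite concatenation of resonators, and write $W=W_s=e^{ip}$. Suppose that a resonator of length $\ell$ and amplitude $a$ starts at the site $x$. Then $e_{x,1}$ is a cyclic vector for $W,W^*$, with spectral measure $dp/2\pi$, and
\begin{equation}\label{eq:transfer}
e_{x+\ell,1}=-\exp\big(3i\ell p+2i\phi_{\ell,a}(2p)\big)\,e_{x,1}.
\end{equation}
For $0\le y<\ell$, the vector $e_{x+y,i}$ is obtained from $e_{x,1}$ by a continuous function of $W$ that depends only on $y$, $i$ and the letters of this resonator.
\end{lem}

\begin{proof}
Take $x=0$. The bond $(-1,0)$ is cut, so $W$ maps the subspace of the sites $y\ge0$ into itself, with range orthogonal to $e_{0,1}$. Hence $\langle e_{0,1},W^me_{0,1}\rangle=0$ for $m\ge1$, and the spectral measure is $dp/2\pi$.

By the definition of $W$,
\[
W^\ell e_{0,j}=V_{1j}\,e_{\ell,1}+V_{2j}\,e_{\ell-1,3}\quad(j=1,2),\qquad W^\ell e_{\ell-1,3}=e_{0,2}.
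\]
Since $V$ is unitary and $V_{22}=\bar a$, this gives
\[
e_{\ell,1}=W^\ell\big(\bar a\,e_{0,1}+\overline{V_{12}}\,e_{0,2}\big),\qquad e_{0,2}=W^{2\ell}\big(\overline{V_{21}}\,e_{0,1}+a\,e_{0,2}\big).
\]
Solving, and using $V_{12}V_{21}=|a|^2-1$, we obtain
\[
e_{0,2}=\frac{\overline{V_{21}}\,W^{2\ell}}{1-aW^{2\ell}}\,e_{0,1},\qquad
e_{\ell,1}=W^\ell\,\frac{\bar a-W^{2\ell}}{1-aW^{2\ell}}\,e_{0,1}=-W^{3\ell}\,\frac{1-\bar aW^{-2\ell}}{1-aW^{2\ell}}\,e_{0,1}.
\]
The last formula is \eqref{eq:transfer}. For $0\le y<\ell$, the vectors $e_{y,1},e_{y,2}$ are linear combinations of $W^ye_{0,1},W^ye_{0,2}$, and $e_{y,3}=W^{-y-1}e_{0,2}$. This proves the final assertion. The multiplier in \eqref{eq:transfer} is unitary, so we can pass from one resonator to the next in both directions. Hence $e_{0,1}$ is cyclic.
\end{proof}

\section{Construction of the Environment}\label{sec:environment}

By \eqref{eq:transfer}, if the phase of the environment grows at a rate $\vartheta$ per site, then a particle of energy $2\cos2p$ gains the phase $3p+2\vartheta(2p)$ per site, up to signs. In terms of $q=2p$ its group velocity is
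\begin{equation}\label{eq:velocity}
\gamma_\vartheta(q)=\frac{4\sin q}{3+4\vartheta'(q)} .
\end{equation}
We first choose $\vartheta$ so that $\gamma_\vartheta$ has a plateau at each $v\in S$. We then build an environment whose phase follows the rate $\vartheta$ with errors that do not accumulate.

A real $2\pi$-periodic function of mean zero will be written $F(q)=\im\sum_{n\ge1}F_ne^{inq}$. We use the norms
\[
\norm F_{(j)}=\sum_{n\ge1}n^j|F_n|,\qquad j=1,5 .
\]
Both $\sup|F|$ and $\sup|F'|$ are at most $\norm F_{(1)}$. By the Cauchy--Schwarz inequality, $\norm F_{(1)}$ is at most a constant times $\norm{F''}_{L^2}$. Put $C_0=5000$ and $\eta=1/(8C_0)$, and fix a countable set $S\subset[-1,1]\setminus\{0\}$.

\subsection{The dispersion relation}

\begin{lem}\label{lem:dispersion}
There are smooth real periodic functions $\beta_j$ of mean zero, with $\sum_j\norm{\beta_j}_{(1)}\le\eta$ and with supports of summable measure in one period, such that the $C^1$ function $\vartheta=\sum_j\beta_j$ has the following properties. For $v\in S$, the set $\{\gamma_\vartheta=v\}$ contains an interval. For $v\notin S$, it is a null set.
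\end{lem}

\begin{proof}
List $S$ without repetition as $v_1,v_2,\dots$; if $S$ is finite, the remaining $\beta_j$ are zero. Write $\vartheta_j=\beta_1+\dots+\beta_j$ and $\gamma_j=\gamma_{\vartheta_j}$. We arrange inductively that $\gamma_j=v_i$ on a closed interval $I_i$ for each $i\le j$, and that all other level sets of $\gamma_j$ are null. This holds for $\gamma_0=\frac43\sin q$.

Since $|\vartheta_{j-1}'|<1/4$, we have $\gamma_{j-1}(-\pi/2)<-1$ and $\gamma_{j-1}(\pi/2)>1$. So $\gamma_{j-1}(q_j)=v_j$ at some $q_j\in(-\pi/2,\pi/2)$. This point is not $0$ and lies in no earlier $I_i$. The smooth function
\[
F(q)=\int_{q_j}^q\Big(\frac{\sin u}{v_j}-\frac34-\vartheta_{j-1}'(u)\Big)\,du
\]
satisfies $F(q_j)=F'(q_j)=0$. Let $I_j=[q_j-\delta,q_j+\delta]$ and $J_j=[q_j-2\delta,q_j+2\delta]$, with $\delta\le2^{-j}$ so small that $J_j$ avoids the earlier $I_i$ and the zeros of $\sin q$. Multiply $F$ by a smooth cut-off at scale $\delta$, equal to $1$ on $I_j$ and supported in $J_j$. The product has integral $O(\delta^3)$, which we cancel by a bump of height $O(\delta^2)$ at scale $\delta$ in $J_j\setminus I_j$. The resulting function $\beta$, extended periodically, has $|\beta''|=O(1)$, so $\norm\beta_{(1)}=O(\sqrt\delta)$. Take $\delta$ so small that $\norm\beta_{(1)}<2^{-j}\eta$.

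It remains to exclude accidental plateaus in $J_j\setminus I_j$. Let $\rho$ be smooth, of mean zero, zero outside $J_j\setminus I_j$, and real analytic and non-constant in the interior of each of its two components. For $\beta_j=\beta+\epsilon\rho$ we have, on these components,
\[
1/\gamma_j=f+\epsilon\rho'/\sin q,
\]
with $f$ independent of $\epsilon$. On each component $\rho'/\sin q$ is analytic, is not identically zero, and tends to zero at the ends. So its level sets are null. Therefore the sets $\{f+\epsilon\rho'/\sin q=c\}$, for distinct pairs $(\epsilon,c)$, meet in null sets, and only countably many of them have positive measure. Choose $\epsilon$ outside the corresponding countable set, and so small that $\norm{\beta_j}_{(1)}\le2^{-j}\eta$. Then $\gamma_j=v_j$ on $I_j$ and $\gamma_j=\gamma_{j-1}$ off $J_j$, which completes the induction.

Later steps do not affect $I_j$, so $\gamma_\vartheta=v_j$ there. Almost every $q$ lies in only finitely many $J_j$, and then $\gamma_\vartheta(q)=\gamma_j(q)$ for large $j$. So for $v\notin S$ the set $\{\gamma_\vartheta=v\}$ is contained in a countable union of null sets.
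\end{proof}

\subsection{Approximating a phase by a word}

Resonators of any length and any standard amplitude exist: take one suitable element of $\mathcal G$, followed by identities. Long resonators can be tuned more finely. The Solovay--Kitaev theorem \cite[Theorem 1]{DN} states that, for a finite inverse-closed set generating a dense subgroup of $SU(2)$, every element of $SU(2)$ is within $\epsilon$ of a product of $O(\log^c(1/\epsilon))$ generators, for a constant $c$. Hence there is $k_0\ge3$ such that
\begin{equation}\label{eq:sk}
\text{for $n\ge k_0$ and $|z|\le\sqrt2\,r$, some resonator of length $n$ has amplitude within $n^{-7}$ of $z$.}
\end{equation}

\begin{lem}\label{lem:approx}
Let $\norm F_{(5)}<\infty$, let $k_0\le k\le K$ be integers, and put $M=\norm F_{(5)}+6k^{20}$. There is a word $w$ with
\[
|w|\le C_0\big(\norm F_{(1)}+k^{20}+K^2\big),\qquad
\norm{F-\phi_w}_{(5)}\le M,\qquad
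\norm{F-\phi_w}_{(1)}\le\frac2k+\frac M{K^4}.
\]
\end{lem}

\begin{proof}
\emph{Rounding one coefficient.} Given $n\ge1$ and $z\in\C$, we choose resonators of length $n$ whose amplitudes $a_i$ satisfy
\begin{equation}\label{eq:round}
\Big|z-\sum_ia_i\Big|\le\max(n,k)^{-7}.
\end{equation}
First use at most $2|z|/r$ amplitudes $\pm r,\pm ir$ to move the real and imaginary parts of $z$ towards zero, until both have modulus less than $r$. If $n>k$, one further resonator suffices by \eqref{eq:sk}, and then $\sum|a_i|\le2|z|+n^{-7}$.

If $n\le k$, choose a power $\lambda=(\sqrt2-1)^m$ in $(k^{-7}/3,k^{-7}]$. It has the form $b+b'\sqrt2$ with integers $|b|+|b'|\le(\sqrt2+1)^m=1/\lambda$. So each of $\pm r\lambda,\pm ir\lambda$ is a sum of at most $1/\lambda$ standard amplitudes. The remainder of $z$ is within $2r\lambda$ of a sum of at most $2/\lambda$ of these four numbers. This uses at most $2/\lambda^2\le18k^{14}$ further resonators, and $\sum|a_i|\le2|z|+18k^{14}$.

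\emph{Rounding the coefficients in order.} Start with the residual $F$. For $n=1,\dots,K$ in turn, let $z_n$ be the $n$-th coefficient of the current residual. Choose resonators of length $n$ for $z_n$ as above, and subtract their phases. Let $w$ consist of all the resonators chosen.

By \eqref{eq:phase}, step $n$ subtracts $\sum a_i$ from the $n$-th coefficient, and otherwise changes only the coefficients at $2n,3n,\dots$. For $j\in\{1,5\}$ and $|a|\le2r=1/100$, the latter change has norm
\[
\sum_{m\ge2}(mn)^j\frac{|a|^m}m\le n^j|a|\sum_{m\ge2}m^4\,100^{1-m}\le\tfrac14n^j|a|
\]
for each resonator. Let $N_j(n)$ be the $\norm{\cdot}_{(j)}$ norm of the part of the residual with frequencies above $n$, after step $n$. Then $N_j(0)=\norm F_{(j)}$ and
\[
N_j(n)\le N_j(n-1)-n^j|z_n|+\tfrac14n^j\sum_i|a_i| .
\]
Inserting the bounds on $\sum|a_i|$ and summing over $n$ gives
\begin{equation}\label{eq:potential}
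N_j(K)+\tfrac12\sum_{n\le K}n^j|z_n|\le\norm F_{(j)}+\tfrac14\big(18k^{20}+1\big)\le\norm F_{(j)}+5k^{20}.
\end{equation}
By \eqref{eq:round}, the frequencies up to $K$ contribute at most $\sum_nn^5\max(n,k)^{-7}\le2/k$ to either norm of $F-\phi_w$. Together with \eqref{eq:potential} and $N_1(K)\le K^{-4}N_5(K)$, this proves the two error bounds. Finally
\[
|w|\le\frac2r\sum_{n\le K}n|z_n|+18k^{16}+K^2,
\]
and \eqref{eq:potential} with $j=1$ gives the bound on the length.
\end{proof}

\subsection{Correcting the phase at every scale}

Let $\vartheta$ be as in Lemma \ref{lem:dispersion}. The \emph{defect} of a word is $\Delta_w=\phi_w-|w|\vartheta$. It is additive under concatenation, and does not depend on the order of the resonators.

\begin{lem}\label{lem:hierarchy}
There are an integer $n_0$ and words $w_n,\sigma_n,\sigma_n'$ for $n\ge n_0$, with $|w_{n_0}|=2^{n_0}$ and $w_{n+1}=\sigma_nw_nw_n\sigma_n'$, such that:
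\begin{itemize}
\item[(i)] $|\sigma_n'|=|\sigma_n|+1$, and $\sigma_n$ contains a resonator of length $2$;
\item[(ii)] with $L_n=|w_n|$, the sequence $2^{-n}L_n$ increases to a finite limit $Z$;
\item[(iii)] $\sum_n\big(|\Delta_{w_n}(q)|+|\Delta_{\sigma_n}(q)|+|\Delta_{\sigma_n'}(q)|\big)<\infty$ for almost every $q$.
\end{itemize}
\end{lem}

\begin{proof}
The integer $n_0$ will be large, depending only on $k_0$, and the implied constants below are absolute. We switch on the $\beta_j$ slowly. Let $j(n)$ be the largest $j\le n-n_0$ with $\sum_{i\le j}\norm{\beta_i}_{(5)}\le n$, and put
\[
\theta_n=\beta_1+\dots+\beta_{j(n)},\qquad d_n=\theta_{n+1}-\theta_n .
\]
Then $\theta_{n_0}=0$, $\norm{\theta_n}_{(1)}\le\eta$ and $\sum_n\norm{d_n}_{(1)}\le\eta$. Both $\norm{\theta_{n+1}}_{(5)}$ and $\norm{d_n}_{(5)}$ are at most $n+1$. For almost every $q$ we have $\theta_n(q)=\vartheta(q)$ for all large $n$.

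The lengths are fixed in advance by
\[
L_{n_0}=2^{n_0},\qquad \ell_n=\big\lceil\big(n^{-2}+8C_0\norm{d_n}_{(1)}\big)L_n\big\rceil,\qquad L_{n+1}=2L_n+2\ell_n+1 .
\]
We have $1\le L_{n+1}/(2L_n)\le1+n^{-2}+8C_0\norm{d_n}_{(1)}+2^{1-n}$. Hence $2^n\le L_n\le e^22^n$, which gives (ii). Also $2^nn^{-2}\le\ell_n=O(2^n)$.

We construct the words inductively, so that $R_n=\phi_{w_n}-L_n\theta_n$ satisfies
\begin{equation}\label{eq:induction}
\norm{R_n}_{(1)}\le3(n-1)^{-2},\qquad\norm{R_n}_{(5)}\le2^{7n/6}.
\end{equation}
For $w_{n_0}$ use resonators of amplitude $0$, so that $R_{n_0}=0$. Given $w_n$, apply Lemma \ref{lem:approx} twice, with $k=n^2$ and $K=\lceil2^{n/3}\rceil$. The first target is $F=\ell_n\theta_{n+1}$, and it yields a word $\sigma_n$. The second target is
\[
\tilde F=L_{n+1}\theta_{n+1}-2\phi_{w_n}-\phi_{\sigma_n}=(\ell_n+1)\theta_{n+1}+2L_nd_n-2R_n+(F-\phi_{\sigma_n}),
\]
and it yields a word $\sigma_n'$.

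In the first application $M=O(n2^n)$. In the second, therefore, $M\le2\cdot2^{7n/6}+O(n2^n)$. For large $n_0$ both values are at most $2^{7(n+1)/6}$. So both errors, $F-\phi_{\sigma_n}$ and $\tilde F-\phi_{\sigma_n'}$, have $\norm{\cdot}_{(5)}$ norm at most $2^{7(n+1)/6}$, and $\norm{\cdot}_{(1)}$ norm at most
\begin{equation}\label{eq:error}
2n^{-2}+2^{-4n/3}\,2^{7(n+1)/6}\le3n^{-2}.
\end{equation}
Both targets have $\norm{\cdot}_{(1)}$ norm at most $(\ell_n+1)\eta+2L_n\norm{d_n}_{(1)}+3$. By the choice of $\eta$ and $\ell_n$, both words therefore have length at most
\[
\tfrac18\ell_n+\tfrac14\ell_n+C_0\big(4+n^{40}+K^2\big)\le\tfrac12\ell_n .
\]
Pad them to lengths $\ell_n$ and $\ell_n+1$ with resonators of amplitude $0$, including one of length $2$. This leaves their phases unchanged and gives (i). Since $R_{n+1}=\phi_{\sigma_n'}-\tilde F$, we have proved \eqref{eq:induction} for $n+1$.

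Let $q$ be such that $\theta_n(q)=\vartheta(q)$ for large $n$. By \eqref{eq:induction} and \eqref{eq:error}, both $\Delta_{w_n}(q)$ and $\Delta_{\sigma_n}(q)$ are $O(n^{-2})$ for these $n$. The same holds for $\Delta_{\sigma_n'}=\Delta_{w_{n+1}}-2\Delta_{w_n}-\Delta_{\sigma_n}$, and (iii) follows.
\end{proof}

\subsection{A stationary environment with trivial tail}

We now place the two spacers $\sigma_n,\sigma_n'$ in random order. Exchanging them preserves the total phase, and moves everything between them by one site.

There is one \emph{block} of level $n_0$, namely $w_{n_0}$. A block of level $n+1$ consists of two blocks $b,b'$ of level $n$ and a choice between the arrangements
\[
\sigma_n\,b\,b'\,\sigma_n'\qquad\text{and}\qquad\sigma_n'\,b\,b'\,\sigma_n .
\]
The choices made at all levels are part of the data of a block. The set $\mathcal B_n$ of blocks of level $n$ thus satisfies $|\mathcal B_{n+1}|=2|\mathcal B_n|^2$. Each of its members has length $L_n$ and defect $\Delta_{w_n}$.

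A \emph{marked block} of level $n$ is a pair $(b,y)$ with $b\in\mathcal B_n$ and $0\le y<L_n$. It has $4|\mathcal B_n|$ extensions to a marked block of level $n+1$, given by its side, its neighbour and the order of the spacers. Call a marked block \emph{initial} if its level is $n_0$, or if the mark is in one of its two outermost spacers. Let $X$ be the space of sequences $\xi=(\xi_n)_{n\ge n_*}$ of marked blocks, in which $\xi_{n_*}$ is initial of level $n_*=n_*(\xi)$, and $\xi_{n+1}$ extends $\xi_n$.

Choose each initial marked block of level $n$ with probability $2^{-n}/(Z|\mathcal B_n|)$, and choose the successive extensions uniformly and independently. The initial probabilities add up to
\[
Z^{-1}\Big(1+\sum_{n\ge n_0}2^{-n-1}(L_{n+1}-2L_n)\Big)=1 .
\]
This defines a probability $\Prob$ on $X$. By induction on $n$,
\begin{equation}\label{eq:cylinder}
\Prob\big(\xi_n=(b,y)\big)=\frac{2^{-n}}{Z|\mathcal B_n|}\qquad\text{for every marked block }(b,y)\text{ of level }n .
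\end{equation}

Put the mark at the origin. Each extension adds letters on both sides, so $\xi$ determines an environment $s(\xi)$, which is a concatenation of resonators. Let $\T:X\to X$ be the bijection that moves the mark one site to the right in $\xi_n$ for all large $n$; these terms determine the sequence. For $y<L_n-1$ it maps $\{\xi_n=(b,y)\}$ onto $\{\xi_n=(b,y+1)\}$. Any two of these sets are nested or disjoint, and they cover $X$ and generate its $\sigma$-algebra. So $\T$ preserves $\Prob$ by \eqref{eq:cylinder}, and $s(\xi)$ is stationary.

\begin{lem}\label{lem:factor}
The state \eqref{eq:state} defined by this environment is a factor state.
\end{lem}

\begin{proof}
Let $\mathcal T_L$ be the $\sigma$-algebra generated by the letters $s_x$ with $|x|\ge L$. We claim that
\begin{equation}\label{eq:tail}
\E\,\big|\E(f\mid\mathcal T_L)\big|\to0\quad\text{as }L\to\infty,\qquad\text{for all }f\in L^1(X)\text{ with }\E f=0 .
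\end{equation}
By density we may assume that, for some $n$, $f$ is a function of $\xi_n$ on $\{n_*\le n\}$ and vanishes elsewhere. Let $\bar f(y)$ be the average of $f(b,y)$ over $b\in\mathcal B_n$, extended by zero to $y\in\Z$. By \eqref{eq:cylinder}, $\sum_y\bar f(y)=0$.

For $m>n$, let $\mathcal F_m$ be the $\sigma$-algebra that records all of $\xi$ if $n_*>m$, and otherwise records the position $y$ of the mark in $\xi_m$ and all the choices made in extending $\xi_m$. It contains $\mathcal T_{L_m}$. On $\{n_*\le m\}$, conditionally on $\mathcal F_m$, the block of level $m$ is uniform in $\mathcal B_m$.

This block has $2^{m-n}$ sub-blocks of level $n$. The $i$-th of them starts at a deterministic position $y_i$, plus the number of its $m-n$ ancestors that have the longer spacer on the left. This number is independent of the content of the sub-block, and has the binomial law $\mu_{m-n}$ with parameters $m-n$ and $1/2$. Hence
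\[
\E(f\mid\mathcal F_m)=\sum_{i=1}^{2^{m-n}}(\bar f*\mu_{m-n})(y-y_i)\quad\text{on }\{n_*\le m\},
\]
and $\E(f\mid\mathcal F_m)=0$ elsewhere. Each value of $y$ has probability $2^{-m}/Z$, so
\[
\E\,\big|\E(f\mid\mathcal F_m)\big|\le Z^{-1}2^{-n}\,\norm{\bar f*\mu_{m-n}}_{\ell^1}.
\]
The right side tends to $0$ as $m\to\infty$. Indeed $\bar f$ is finitely supported with sum zero, and the $\ell^1$ distance between $\mu_j$ and its unit translate is $2\max\mu_j\to0$. This proves \eqref{eq:tail}.

For local $A$, the function $f_A=\langle\Omega_s,A\Omega_s\rangle$ depends only on the letters in the support of $A$, and $|f_A|\le\norm A$. Let $A$ be supported in $(-L,L)$, and let $B$ be local and supported outside this interval. Then $\omega(AB)=\E(f_Af_B)$, so
\[
|\omega(AB)-\omega(A)\omega(B)|\le\norm B\;\E\,\big|\E(f_A-\E f_A\mid\mathcal T_L)\big| .
\]
The lemma follows from \eqref{eq:tail} and (F1).
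\end{proof}

\section{Proof of the Realisation Theorem \ref{th:realisation}}\label{sec:realisation}

Write $h_\xi=h_{s(\xi)}$ and $L^2=L^2([0,2\pi),dp/2\pi)$, and put
\[
\kappa(p)=3p+2\vartheta(2p).
\]
We first show that the generalised eigenfunctions of $h_\xi$ are plane waves with a stationary modulation.

\begin{lem}\label{lem:bloch}
There are measurable maps $\Psi_1,\Psi_2,\Psi_3$ from $X$ to the unit sphere of $L^2$, and unitaries $\mathcal U_\xi:\mathfrak h\to L^2$ carrying $h_\xi$ to multiplication by $2\cos2p$, such that
\begin{equation}\label{eq:bloch}
\mathcal U_\xi\,e_{x,i}=\pm\,e^{ix\kappa}\,\Psi_i(\T^x\xi).
\end{equation}
The sign depends only on $x$ and $\xi$. If a resonator of $s(\xi)$ starts at the origin, then $|\Psi_1(\xi)|=1$ almost everywhere.
\end{lem}

\begin{proof}
Let $P_n(\xi)$ be the word formed by the resonators of $\xi_n$ strictly to the left of the one containing the mark. The word $P_{n+1}(\xi)$ is obtained from it by prefixing a spacer and possibly a block of level $n$. By Lemma \ref{lem:hierarchy}(iii), the limit
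\[
\Theta(\xi,q)=\lim_{n\to\infty}\Delta_{P_n(\xi)}(q)
\]
exists for all $\xi$ and all $q$ outside a fixed null set. It is jointly measurable.

Let $x^-$ be the first site of the resonator of $s(\xi)$ that contains $x$. For $y\le x$, let $w$ be the word on $[y^-,x^-)$. Then $P_n(\T^x\xi)=P_n(\T^y\xi)\,w$ for large $n$, so
\begin{equation}\label{eq:coboundary}
\phi_w=(x^--y^-)\vartheta+\Theta(\T^x\xi,\cdot)-\Theta(\T^y\xi,\cdot).
\end{equation}
By Lemma \ref{lem:transfer} there is a unique unitary $\mathcal U_\xi$ that carries $W_{s(\xi)}$ to $e^{ip}$, and sends $e_{0^-,1}$ to the unimodular function $\exp\big(i0^-\kappa(p)+2i\Theta(\xi,2p)\big)$. Equations \eqref{eq:transfer} and \eqref{eq:coboundary} give, for every $x$,
\[
\mathcal U_\xi\,e_{x^-,1}=\pm\exp\big(ix^-\kappa(p)+2i\Theta(\T^x\xi,2p)\big).
\]
The offset $x^--x$, and the function of $W$ that takes $e_{x^-,1}$ to $e_{x,i}$, are equal to the corresponding objects at the origin of $s(\T^x\xi)$. So \eqref{eq:bloch} holds with $\Psi_i(\xi)=\mathcal U_\xi e_{0,i}$. The last assertion is the case $0^-=0$.
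\end{proof}

Let $M_{x,t}$ be multiplication by $\exp\big(-ix\kappa(p)-2it\cos2p\big)$ on $L^2$. For a velocity $v$ we have
\begin{equation}\label{eq:M}
M_{x,t}=e^{-i(x-vt)\kappa}\,e^{-itG_v},\qquad G_v(p)=2\cos2p+v\kappa(p),\qquad G_v'(p)=\kappa'(p)\big(v-\gamma_\vartheta(2p)\big),
\end{equation}
where $\kappa'>0$ and $\gamma_\vartheta$ is given by \eqref{eq:velocity}.

\begin{lem}\label{lem:packet}
\leavevmode
\begin{itemize}
\item[(a)] If $v\notin S$, then $\E\,|\langle e_{\floor{vt}+y,i},e^{-ith_\xi}e_{y',j}\rangle|\to0$ as $t\to\infty$, for all $y,y',i,j$.
\item[(b)] If $v\in S$, there are $R$ and $c>0$ such that for all $t\ge0$,
\[
\E\sum_{|y|\le R}\sum_{i=1}^3\big|\langle e_{\floor{vt}+y,i},e^{-ith_\xi}e_{0,1}\rangle\big|^2\ge c .
\]
\end{itemize}
\end{lem}

\begin{proof}
We use the fact that a random element of $L^2$ lies in a compact set with probability as close to $1$ as we wish.

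(a) By Lemma \ref{lem:dispersion}, the open set $\{G_v'\ne0\}$ has full measure. On a compact interval inside it we can take $G_v$ as the variable of integration and apply the Riemann--Lebesgue lemma. By density, $e^{-itG_v}\to0$ weakly on $L^2$, and hence its matrix elements tend to zero uniformly on compact sets of vectors. Put $x=\floor{vt}+y-y'$. Since $x-vt$ is bounded, the factor $e^{-i(x-vt)\kappa}$ in \eqref{eq:M} stays in a norm compact set of operators. So the matrix elements of $M_{x,t}$ also tend to zero uniformly on compact sets. By \eqref{eq:bloch}, the expectation in question is
\[
\E\,\big|\big\langle\Psi_i(\T^{\floor{vt}+y}\xi),\,M_{x,t}\Psi_j(\T^{y'}\xi)\big\rangle\big| .
\]
The laws of the two unit vectors do not depend on $t$. For any $\epsilon>0$, both lie in one fixed compact set with probability at least $1-\epsilon$. So the upper limit of the expectation is at most $\epsilon$.

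(b) By Lemma \ref{lem:dispersion}, $G_v$ is constant on an interval $I\subset[0,2\pi)$. Put $\delta=|I|/2\pi$. A resonator starts at the origin with positive probability. So there are a compact set $\mathcal C\subset L^2$ and an event $X_1$, of probability $2\epsilon>0$, on which $\Psi_1\in\mathcal C$ and $|\Psi_1|=1$. Let $x=\floor{vt}$. By \eqref{eq:M}, for $\xi\in X_1$ the vector
\[
\zeta=1_I\,M_{x,t}\Psi_1(\xi)
\]
lies in the compact set $\mathcal C'=\{z\,e^{iu\kappa}1_I\Psi:|z|=1,\ 0\le u\le1,\ \Psi\in\mathcal C\}$, which does not depend on $t$. Also $\norm\zeta^2=\delta$.

Let $Q_R(\xi)$ be the projection onto the span of the vectors $\mathcal U_\xi e_{y,i}$ with $|y|\le R$. As $R\to\infty$ it tends strongly to $1$, hence uniformly on $\mathcal C'$. Fix $R$ such that the event
\[
X_2=\Big\{\xi:\ \sup_{\zeta'\in\mathcal C'}\norm{(1-Q_R(\xi))\zeta'}\le\delta/2\Big\}
\]
has probability at least $1-\epsilon$. By \eqref{eq:bloch}, the sum in (b) equals $\norm{Q_R(\T^x\xi)M_{x,t}\Psi_1(\xi)}^2$. The event $X_1\cap\T^{-x}X_2$ has probability at least $\epsilon$, and on it
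\[
\delta=\langle\zeta,M_{x,t}\Psi_1(\xi)\rangle\le\norm{Q_R(\T^x\xi)M_{x,t}\Psi_1(\xi)}+\delta/2 .
\]
So (b) holds with $c=\epsilon\delta^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:realisation}]
Take the interaction \eqref{eq:H} and the state \eqref{eq:state}, which is an invariant factor state by Lemma \ref{lem:factor}. There are three cases.

\emph{Case 1: $v=0$.} The projection onto $c_0=1$ is conserved. Its expectation is strictly between $0$ and $1$, by Lemma \ref{lem:hierarchy}(i) and \eqref{eq:cylinder}. So $0\in\Kerg$.

\emph{Case 2: $v\in S$.} With $R$ from Lemma \ref{lem:packet}(b), take the local observables
\[
A=\sum_{|y|\le R}\sum_{i=1}^3\mathsf b_{y,i}\mathsf a_{y,i},\qquad B=\mathsf a_{0,1}^*\mathsf b_{0,1}^* .
\]
Both have zero expectation. The propagators $e^{-ith_\xi}$ and $e^{it\overline{h_\xi}}$ of the two species are complex conjugates of each other. So \eqref{eq:corr} gives
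\begin{equation}\label{eq:pair}
\omega\big(\iota_x\tau_t(A)B\big)=\E\sum_{|y|\le R}\sum_{i=1}^3\big|\langle e_{x+y,i},e^{-ith_\xi}e_{0,1}\rangle\big|^2 .
\end{equation}
Lemma \ref{lem:packet}(b) now proves \eqref{eq:nodecay}, and $v\in\Kerg$.

\emph{Case 3: $v\notin S\cup\{0\}$.} We show that $v$ is mixing. By linearity and density, we may take $A$ and $B$ to be matrix units on a finite interval, in the basis labelled by letters and occupation numbers. Let $x=\floor{vt}$, with $t$ so large that $\iota_x(A)$ and $B$ have disjoint supports.

Each of $\iota_x(A)^*\Omega_s$ and $B\Omega_s$ is zero or a basis vector. Since $H$ conserves the letters and the number of fermions, the inner product in \eqref{eq:corr} vanishes unless both vectors have the same letters and the same number of fermions. As the supports are disjoint, these letters must be $s$ itself.

If neither vector contains a fermion, then \eqref{eq:corr} does not depend on the time argument, and $C_{AB}(x,t)=C_{AB}(x,0)\to0$ by clustering. Otherwise $\omega(A)\omega(B)=0$, and the inner product is either zero or, up to sign, a minor of the unitary matrix $e^{-ith_\xi}\oplus e^{it\overline{h_\xi}}$. The rows of this minor are at bounded distance from $x$, and its columns at bounded distance from $0$. Expand it along a row; the cofactors have modulus at most $1$. Then $|C_{AB}(x,t)|$ is bounded by a fixed finite sum of the expectations in Lemma \ref{lem:packet}(a), and tends to $0$.

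Thus $S\cup\{0\}\subset\Kerg\subset\Kwm\subset\Kmix\subset S\cup\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
(a) Multiplying $H$ by a positive constant multiplies all velocities by that constant. So every bounded countable $S$ occurs, by Theorem \ref{th:realisation}.

Conversely, $\Kerg$ is countable by (F1) and Theorem \ref{th:main}. Boundedness follows as in \cite[Section 4]{AD}. Under \eqref{eq:interaction}, the Lieb--Robinson bound \cite{LR}, \cite[Lemma 4.1]{AD} gives $v_{LR}<\infty$ such that $\norm{[\iota_{\floor{vt}}\tau_tA,B]}\to0$ for $|v|>v_{LR}$ and all $A,B\in\U$. Every weak limit point of $\pi(\iota_{\floor{vt}}\tau_tA)$ then lies in the centre of $\pi(\U)''$. In a factor state it is a scalar, necessarily $\omega(A)$. So such $v$ are mixing.

(b) Take a rescaled chain from Theorem \ref{th:realisation} with exceptional set $S$. Place a copy of it on each coset of $\Z\bn$, with no interaction between copies, and take the product of the states. This is an invariant factor state of a finite range model on $\Z^D$. Correlations of product observables factorise over the copies.

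If $\bv\notin\R\bn$, then for local $A,B$ and large $t$, the observables $\iota_{\floor{\bv t}}\tau_tA$ and $B$ involve different copies, so $\bv$ is mixing. If $\bv=v\bn$, then $\floor{\bv t}-\floor{vt}\bn$ takes values in a finite set $Y$. Hence $\bv$ is mixing whenever $v\notin S$. For $v\in S\setminus\{0\}$, take $A,B$ from Case 2 on the copy through the origin, and replace $A$ by $\sum_{\by\in Y}\iota_{-\by}A$. Each resulting term of the correlation is zero or of the form \eqref{eq:pair}, so it is non-negative. At every time, one of the terms is at least $c$. Hence $v\bn\in\Kerg$. Finally $\boldsymbol0\in\Kerg$, as in Case 1.
\end{proof}

\appendix

\section{Failure of operator convergence without the KMS condition}\label{app:walls}

A local perturbation of an ordered state can create domain walls that change the state throughout the light-cone; see for instance \cite{ZGEN}. The following model makes this explicit.

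\begin{proof}[Proof of Proposition \ref{prop:walls}]
In terms of Pauli matrices on a spin-$\frac12$ chain, let
\[
H=\tfrac12\sum_x\sigma^1_x\big(1-\sigma^3_{x-1}\sigma^3_{x+1}\big).
\]
A spin flips only when its neighbours differ. Every term annihilates the vector $\Omega$ with all spins up, so the corresponding pure product state $\omega$ is invariant. Let $A=(1-\sigma_0^3)/2$ and $\Psi=\sigma_0^1\Omega$, and note that $\omega(A)=0$.

The configurations with a single interval of down spins span an invariant subspace containing $\Psi$. On it, the two ends of the interval hop with unit amplitude and cannot meet. They are therefore two free fermions with dispersion relation $2\cos k$. In the state $\Psi$ they start on adjacent bonds, so their momenta have density $|e^{ik_1}-e^{ik_2}|^2/8\pi^2$. Their position operators evolve as $X_j(t)=X_j-2t\sin k_j$. Hence the positions divided by $t$ converge in law to $(-2\sin k_1,-2\sin k_2)$, which has an almost everywhere positive density on $(-2,2)^2$.

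The number $\langle\Psi,\pi(\iota_{\floor{vt}}\tau_tA)\Psi\rangle$ is the probability that the site $\floor{vt}$ lies between the two ends at time $t$. For $|v|<2$ it has a positive limit, and so does its time average. As $\omega(A)=0$, this contradicts \eqref{eq:sot}.
\end{proof}

\end{document}
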